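\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfz}{\mathfrak{z}}
\newcommand{\ol}{\overline}
\newcommand{\w}{\widetilde}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
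\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The McKay conjecture for split adjoint $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of the McKay conjecture for split adjoint simple groups over non-archimedean local fields of residual characteristic $p$.
The discrete series whose formal degree is prime to $p$ are in bijection with the irreducible characters of degree prime to $p$ of the normalizer of a maximal pro-$p$ subgroup, and corresponding degrees agree modulo $p$ up to sign.
Every $p$ is allowed; we exclude only non-simply-laced groups with residue field $\mathbb{F}_2$ and $G_2$ with residue field $\mathbb{F}_3$.
The proof rests on congruences for formal degrees and on an alternating sum over the Bruhat--Tits building.
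\end{abstract}

\maketitle

\section{Introduction}

Our goal in this paper is to count the discrete series of a $p$-adic group whose formal degree is prime to $p$, and to show that the answer is the one suggested by the McKay conjecture.

Let us first recall the situation for finite groups.
Let $X$ be a finite group, $P$ a Sylow $p$-subgroup of $X$, and $\Irr_{p'}(X)$ the set of irreducible complex characters of $X$ of degree prime to $p$.
The \textit{McKay conjecture}, whose proof was completed by Cabanes and Sp\"ath (\cite{CS}), is the equality
\[
|\Irr_{p'}(X)|=|\Irr_{p'}(N_X(P))|.
\]
Isaacs and Navarro (\cite[Conjecture A]{IN}) proposed a refinement: there should be a bijection between these sets which preserves degrees modulo $p$ up to sign.

Now let $F$ be a non-archimedean local field whose residue field has $q$ elements and characteristic $p$.
Let $\G$ be a split adjoint simple group over $F$, and put $G:=\G(F)$.
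Each ingredient of the McKay conjecture has a counterpart for $G$.
The maximal pro-$p$ subgroups of $G$ form a single conjugacy class, and the normalizer of such a subgroup $P$ is compact and open (Lemma \ref{lem:Sylow}).
The irreducible summands of the regular representation are the \textit{discrete series}, and the role of the degree is taken by the \textit{formal degree} $\deg(\pi)$.
We normalize the Haar measure by $\vol(N_G(P))=1$.
Then $\deg(\pi)$ lies in the localization $\Z_{(p)}$ (Proposition \ref{prop:linear}), and we put
\[
\Irr_{p'}(G):=\{\pi\text{: discrete series of }G\mid \deg(\pi)\in\Z_{(p)}^{\times}\}/\cong.
\]
Thus we can ask whether $G$ satisfies the McKay conjecture.
For a compact $p$-adic group, this is a question about finite quotients.
The discrete series of $G$, however, are infinite-dimensional, and in general they are not induced from compact subgroups.

Our answer is the following.

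\begin{thm}[Main theorem]\label{thm:main}
Let $\G$ be a split adjoint simple group over $F$.
Assume that
\[
\text{$q\neq2$ if $\G$ is not simply laced, and $q\neq3$ if $\G$ is of type $G_2$.}\tag{H}
\]
Let $P$ be a maximal pro-$p$ subgroup of $G$.
Then there exists a bijection
\[
\Irr_{p'}(G)\rightarrow\Irr_{p'}(N_G(P));\quad \pi\mapsto\chi_{\pi}
\]
such that $\deg(\pi)\equiv\pm\chi_{\pi}(1)\pmod p$ for every $\pi$.
\end{thm}

There is no restriction on the characteristic of $F$, and $p$ may be bad for $\G$ or divide the order of its fundamental group.
Both sets are finite when $F$ has characteristic zero.
The proof also describes the members of $\Irr_{p'}(G)$.
Up to a character twist, each of them is either simple supercuspidal or a depth-zero representation of Steinberg type (Propositions \ref{prop:reduction} and \ref{prop:Steinberg}).

As for finite groups, the bijection is obtained by counting and is not claimed to be canonical.
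The adjointness of $\G$ cannot be dropped, since the statement is false for $\SL_2$ (Remark \ref{rem:SL2}).
We do not treat non-split groups, nor the cases excluded by (H).

We have not found this problem formulated for noncompact $p$-adic groups in the literature.
The closest earlier works known to us are these:
\begin{itemize}
\item
For finite reductive groups in characteristic $p$, Green, Lehrer, and Lusztig (\cite{GLL}) detected the characters of degree prime to $p$ by their values at regular unipotent elements.
The inductive McKay condition in defining characteristic was established by Sp\"ath (\cite{Sp}).
We apply the strong form of the McKay conjecture in \cite{CS} to finite quotients of compact subgroups of $G$.
\item
Kessar, Malle, and Semeraro (\cite{KMS,Se}) carried weight conjectures over to $\ell$-compact groups, spetses, and $\ell$-local compact groups.
These generalizations do not involve infinite-dimensional representations.
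\item
Gross and Reeder (\cite{GR}) studied the power of $q$ in formal degrees through adjoint $\gamma$-factors of $L$-parameters, and this led them to simple supercuspidal representations.
Our argument uses neither $L$-parameters nor a classification of the supercuspidal representations of positive depth.
\item
Alternating sums of numbers of characters of stabilizers go back to the reformulation of Alperin's weight conjecture by Kn\"orr and Robinson (\cite{KR}).
\end{itemize}

The idea of the proof is to compute one alternating sum in two ways.
For each cell of the Bruhat--Tits building, we count the depth-zero characters of its stabilizer whose degree, divided by the volume of the stabilizer, is prime to $p$.
We add these numbers with signs over the $G$-orbits of cells.
Two difficulties arise.
The sum does not see positive depth, and it receives terms from Bernstein components which contain no discrete series.
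The proof has four steps.

\textbf{Step 1. Bound the depth:}\quad
The Euler--Poincar\'e formula for the formal degree shows that each member of $\Irr_{p'}(G)$ contains a one-dimensional character of the pro-$p$ Iwahori subgroup.
After a twist, this character is either affine generic or trivial on the pro-unipotent radical of a parahoric subgroup.

\textbf{Step 2. Compute formal degrees modulo $p$ in depth zero:}\quad
Depth-zero representations are modules over the Hecke algebras described by Morris.
We express the formal degree modulo $p$ by an Euler--Poincar\'e pairing with the Steinberg module.
Orthogonality of discrete series then determines the relevant modules.

\textbf{Step 3. Evaluate the alternating sum on the side of $G$:}\quad
We group the terms by cuspidal support.
Each group is a sum over a convex subset of an apartment.
A bounded subset contributes the number found in Step 2.
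An unbounded subset contributes zero; here we use that the dual group of $\G$ is simply connected.

\textbf{Step 4. Evaluate the alternating sum on the side of $N_G(P)$:}\quad
We apply the McKay conjecture to each cell.
The sum then collapses to a count of those characters of the normalizer of an Iwahori subgroup which lie over non-generic characters.
The remaining characters induce to the simple supercuspidal representations.

Since $N_G(P)$ is a very concrete group, Theorem \ref{thm:main} yields closed formulas for $|\Irr_{p'}(G)|$.
For instance, if $\G$ is of type $G_2$ and $q\equiv1\pmod6$, then this number is $q^2+2q+11$.

\medbreak
\noindent{\bfseries Organization of this paper.}\quad
Section \ref{sec:Iwahori} contains the facts about compact subgroups of $G$ which we need.
In Section \ref{sec:reduction}, we carry out Step 1.
In Section \ref{sec:zero}, we treat depth-zero representations (Steps 2 and 3).
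In Section \ref{sec:local}, we carry out Step 4 and finish the proof of Theorem \ref{thm:main}.
In Section \ref{sec:count}, we make the count explicit for $G_2$, $F_4$, and $E_8$.
Appendices \ref{sec:finite} and \ref{sec:Euler} supply lemmas on finite reductive groups and on alternating sums.

\medbreak
\noindent{\bfseries Notation.}\quad
\begin{description}
\item[local field]
We write $\mcO\supset\mfp=\varpi\mcO$ for the valuation ring of $F$ and its maximal ideal, and put $k:=\mcO/\mfp$.
\item[group]
The group $\G$ is as in Theorem \ref{thm:main}, and (H) is always assumed.
We fix a split maximal torus $\T$ and a Chevalley system $\{x_a\}$.
We put $T:=\T(F)$, $T^1:=\ker(\T(\mcO)\to\T(k))$, and $\w W:=N_G(T)/\T(\mcO)$.
\item[representations]
All representations are smooth and complex.
For a compact open subgroup $K$ of $G$ and $\chi\in\Irr(K)$, we put $\deg(\chi):=\chi(1)/\vol(K)$.
This number is unchanged by induction, as long as the result is irreducible.
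We call $\chi(1)$ the dimension of $\chi$.
\item[counting function]
We fix an integer $r$ prime to $p$.
Congruences are taken modulo $p\Z_{(p)}$.
For a set $\mathcal{S}$ of discrete series of $G$, or of irreducible representations of a compact open subgroup, we put
\[
\nu_r(\mathcal{S}):=|\{\pi\in\mathcal{S}\mid\deg(\pi)\equiv\pm r\}|.
\]
\end{description}

\section{Iwahori subgroups and maximal pro-$p$ subgroups}\label{sec:Iwahori}

This section fixes our notation for the building and determines the one-dimensional characters of the pro-$p$ Iwahori subgroup.

\subsection{Parahoric subgroups and cells}
Let $\mcB$ be the building of $G$ and $\mcA=X_*(\T)\otimes\R$ the apartment of $\T$.
For an affine root $\alpha=a+m$, we put $U_{\alpha}:=x_a(\mfp^m)$.
For a facet $\sigma$, we write $G_{\sigma}$ for the parahoric subgroup and $G_{\sigma}^+$ for its pro-unipotent radical.
If $\sigma\subset\mcA$, then $G_\sigma^+$ is generated by $T^1$ and the groups $U_\alpha$ with $\alpha>0$ on $\sigma$.

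By a \textit{flat}, we mean a nonempty intersection $E$ of zero sets of affine roots; $\mcA$ itself is a flat.
Let $\bfL_E$ be the split reductive group over $k$ with maximal torus $\T_k$ whose roots are the gradients of the affine roots vanishing on $E$, and put $L_E:=\bfL_E(k)$.
A facet $x$ which is open in $E$ is called a \textit{chamber of $E$}.
For such a facet, we have $G_x/G_x^+=L_E$.

We fix an alcove $C\subset\mcA$, with set of simple affine roots $\Delta$, and put $I:=G_C$ and $I^+:=G_C^+$.
Let $I^{++}$ be the subgroup generated by $T^1$ and the groups $U_\alpha$ with $\alpha$ positive and not simple.
Then
\[
V:=I^+/I^{++}\cong\bigoplus_{\alpha\in\Delta}U_\alpha/U_{\alpha+1}.
\]
For a character $\psi\in V^{\vee}$, we put $\supp(\psi):=\{\alpha\in\Delta\mid\psi(U_\alpha)\neq1\}$.
The character $\psi$ is \textit{affine generic} if $\supp(\psi)=\Delta$.
Let $N:=N_G(I^+)$.
This is the stabilizer of $C$; it normalizes $I^{++}$, and $N/I$ is finite and abelian.

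By a \textit{cell}, we mean an open simplex of the barycentric subdivision of $\mcB$.
The stabilizer $K_c$ of a cell $c$ in $G$ fixes $c$ pointwise.
We write $G_c$ and $G_c^+$ for the groups attached to the facet containing $c$; they are normal in $K_c$.
The group $G_c$ permutes transitively the alcoves whose closures contain $c$.
Hence every cell is conjugate to a cell in $\ol C$, which is unique up to $N$.
For $c\subset\ol C$, putting $N_c:=N\cap K_c$, we also obtain
\begin{equation}\label{eq:index}
K_c=G_cN_c,\qquad [K_c:N_c]=[G_c:I]\equiv1.
\end{equation}

\subsection{Maximal pro-$p$ subgroups}
From now on, $P$ is a Sylow pro-$p$ subgroup of $N$.

\begin{lem}\label{lem:Sylow}
Every pro-$p$ subgroup of $G$ is conjugate to a subgroup of $P$, and $N_G(P)\subset N$.
If $\vol(N_G(P))=1$, then $\vol(N)\equiv1$ and $\vol(K_c)^{-1}\in\Z_{(p)}$ for every cell $c$.
\end{lem}

\begin{proof}
A pro-$p$ subgroup fixes a point of $\mcB$, so it is conjugate to a subgroup of $K_c$ for some $c\subset\ol C$.
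By \eqref{eq:index} and Sylow's theorem, it is conjugate to a subgroup of $N_c$, hence to a subgroup of $P$.
The parahoric subgroups generate a normal subgroup $G^0$ with $N\cap G^0=I$.
Thus $P\cap G^0=I^+$, which gives $N_G(P)\subset N$.
Finally, $\vol(N)=[N:N_G(P)]\equiv1$, and $\vol(K_c)^{-1}=[N:N_c][K_c:N_c]^{-1}\vol(N)^{-1}$.
\end{proof}

\subsection{Characters of $I^+$}
Let $G^{\dagger}$ be the image in $G$ of the $F$-points of the simply connected cover of $\G$.
It is normal and contains all root subgroups.
We have $G=TG^{\dagger}$, and $T\cap G^{\dagger}$ is generated by the groups $a^{\vee}(F^{\times})$.
Consider the decomposition $T=\varpi^{X_*(\T)}\times\T(k)\times T^1$.
A character of $T^1$ which is trivial on all $a^{\vee}(1+\mfp)$ extends uniquely to a character of $G/G^{\dagger}$ trivial on the first two factors.
We write $\Xi$ for the group of characters of $G$ obtained in this way.
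They are smooth and of finite order.

\begin{lem}\label{lem:char}
Every one-dimensional character $\lambda$ of $I^+$ can be written uniquely as $\lambda=\eta|_{I^+}\cdot\psi$ with $\eta\in\Xi$ and $\psi\in V^{\vee}$.
\end{lem}

\begin{proof}
Let $\alpha$ be a positive affine root with gradient $a$.
As $\G$ is adjoint, $a(T^1)=1+\mfp$.
Hence $[T^1,U_\alpha]=U_{\alpha+1}$, and $\lambda$ is trivial on $U_{\alpha+1}$.

We claim that $\lambda$ is trivial on $U_\alpha$ if $\alpha\notin\Delta$.
We may assume that $\alpha-1$ is not positive.
Write $\alpha=\sum_{\beta\in\Delta}n_\beta\beta$.
There is $\beta\in\Delta$ with $n_\beta>0$ whose gradient $b$ has positive inner product with $a$.
We have $b\neq a$, because $\alpha\neq\beta$ and $\alpha-1$ is not positive.
Therefore $\alpha-\beta$ is a positive affine root.
Let $E$ be the flat $\{\alpha=\beta=0\}$, and let $\delta$ run over the positive affine roots vanishing on $E$.
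The quotient of $\prod_\delta U_\delta$ by $\prod_\delta U_{\delta+1}$ is a maximal unipotent subgroup of $L_E$, and $\lambda$ defines a character of it.
The root $a$ is not simple for this subgroup.
The claim now follows from \eqref{eq:Howlett}.

Next, let $a$ be any root, and take the affine root $\alpha$ with gradient $a$ such that $\alpha$ and $1-\alpha$ are positive.
For $x_a(u)\in U_\alpha$ and $x_{-a}(v)\in U_{1-\alpha}$, we put $t:=1+uv$.
A computation in $\SL_2$ gives
\[
x_a(u)x_{-a}(v)=x_{-a}(v/t)\,a^{\vee}(t)\,x_a(u/t).
\]
Since $\lambda$ is trivial on $U_{\alpha+1}$ and $U_{2-\alpha}$, it follows that $\lambda(a^{\vee}(t))=1$.
Here $t$ can be any element of $1+\mfp$.
Thus there is a unique $\eta\in\Xi$ which agrees with $\lambda$ on $T^1$, and $\eta^{-1}\lambda$ is trivial on $I^{++}$.
\end{proof}

\section{Reduction to depth-zero and simple supercuspidal representations}\label{sec:reduction}

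In this section, we show that a member of $\Irr_{p'}(G)$ has small depth after a twist.
We start from the following formula.

\begin{thm}[{\cite[Section III.4]{SS}, \cite{Me}}]\label{thm:SS}
Let $\pi$ be a discrete series of $G$.
Let $\sigma$ run over representatives of the $G$-orbits of facets, and let $K_\sigma$ be the stabilizer of $\sigma$.
Then there are open normal subgroups $U_\sigma$ of $K_\sigma$ such that
\[
\deg(\pi)=\sum_{\sigma}(-1)^{\dim\sigma}\,\frac{\dim\pi^{U_\sigma}}{\vol(K_\sigma)}.
\]
\end{thm}

\begin{prop}\label{prop:linear}
For every discrete series $\pi$ of $G$, we have $\deg(\pi)\in\Z_{(p)}$.
If $\pi\in\Irr_{p'}(G)$, then $\pi$ contains a one-dimensional character of $I^+$.
\end{prop}

\begin{proof}
The group $K_\sigma$ is the stabilizer of the barycenter of $\sigma$, which is a cell.
Hence the first assertion follows from Lemma \ref{lem:Sylow}.
We may take every $\sigma$ in $\ol C$, so that the pro-$p$ group $I^+$ acts on $\pi^{U_\sigma}$.
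If $\pi$ contains no one-dimensional character of $I^+$, then $p$ divides every $\dim\pi^{U_\sigma}$, and $\deg(\pi)\equiv0$.
\end{proof}

An irreducible representation of $G$ is \textit{simple supercuspidal} if it contains an affine generic character.
We use the following facts (\cite[Section 9]{GR}, \cite[Section 2]{RY}).
Only elements of $N$ intertwine two affine generic characters, and $\chi\mapsto\cInd_N^G\chi$ is a bijection from the set of $\chi\in\Irr(N/I^{++})$ containing an affine generic character to the set $\Irr^{\mathrm{ssc}}(G)$ of simple supercuspidal representations.
These representations have positive depth, and $\deg(\cInd_N^G\chi)=\deg(\chi)$.

We write $\Irr^0(G)$ for the set of discrete series of depth zero.

\begin{prop}\label{prop:reduction}
For every $\pi\in\Irr_{p'}(G)$, there is a unique $\eta\in\Xi$ such that $\eta^{-1}\otimes\pi$ belongs to $\Irr^0(G)\sqcup\Irr^{\mathrm{ssc}}(G)$.
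\end{prop}

\begin{proof}
By Proposition \ref{prop:linear} and Lemma \ref{lem:char}, some twist $\eta^{-1}\otimes\pi$ contains a character $\psi\in V^{\vee}$.
We now argue as in Oi's characterization of simple supercuspidal representations by their depth (\cite[Appendix B]{Oi}).
If $\psi$ is affine generic, then the twist is simple supercuspidal.
Otherwise, we take $\alpha\in\Delta\smallsetminus\supp(\psi)$ and the vertex $x$ of $C$ with $\alpha(x)>0$.
Then $\psi$ is trivial on $G_x^+$, so the twist has depth zero.

For the uniqueness, suppose that $\pi$ and $\eta^{-1}\otimes\pi$ both lie in $\Irr^0(G)\sqcup\Irr^{\mathrm{ssc}}(G)$.
Then $\pi$ contains the trivial character of $J$ and the character $\eta|_{J'}$, where each of $J$ and $J'$ is either $I^{++}$ or $G_\sigma^+$ for a facet $\sigma\subset\ol C$.
As $\pi$ is irreducible, $\eta$ is trivial on $J'\cap gJg^{-1}$ for some $g\in G$.
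Both $J$ and $J'$ are normalized by $I$, so the Bruhat decomposition allows us to take $g\in N_G(T)$.
Then $J'\cap gJg^{-1}$ contains $T^1$, and $\eta=1$.
\end{proof}

\section{Depth-zero discrete series of degree prime to $p$}\label{sec:zero}

This section is devoted to the following formula.

\begin{thm}\label{thm:zero}
We have
\[
\nu_r\bigl(\Irr^0(G)\bigr)=\sum_{c\in\mcB/G}(-1)^{\dim c}\,\nu_r\bigl(\Irr(K_c/G_c^+)\bigr),
\]
where $c$ runs over representatives of the $G$-orbits of cells.
\end{thm}

\subsection{Cuspidal pairs and their Hecke algebras}
A \textit{cuspidal pair} is a pair $(E,\rho)$ of a flat $E$ and an isomorphism class $\rho$ of irreducible cuspidal representations of $L_E$.
The group $\w W$ acts on the cuspidal pairs with finitely many orbits.
For a chamber $x$ of $E$, we inflate $\rho$ to $G_x$ and put $\mcI_x:=\cInd_{G_x}^G\rho$.
An irreducible representation $\pi$ \textit{contains} $(E,\rho)$ if $\Hom_G(\mcI_x,\pi)\neq0$.
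This condition is independent of $x$, and every irreducible representation of depth zero contains a cuspidal pair which is unique up to $\w W$ (\cite[Sections 3 and 6]{MP}, \cite{Mo2}).

We fix a cuspidal pair $(E,\rho)$ and put
\[
\kappa:=\rho(1)/\vol(G_x).
\]
This does not depend on $x$, because adjacent chambers give opposite parabolic subgroups of one finite reductive group.
Let $W_\rho$ be the stabilizer of $(E,\rho)$ in $\w W$, divided by the Weyl group of $\bfL_E$.
It acts on $E$ by isometries.
The cocharacters parallel to $E$ form a normal subgroup $\Lambda_E$ of finite index in $W_\rho$, which acts cocompactly by translations.

Let $H\subset E$ be a flat of codimension one.
The Harish-Chandra induction of $\rho$ from $L_E$ to $L_H$ has length at most two.
We call $H$ \textit{relevant} if it has two constituents of different dimensions.
The ratio $q_H>1$ of these dimensions is a power of $p$ (\cite{HL}).
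In this case, the Weyl group of $\bfL_H$ provides an element $s_H\in W_\rho$ acting as the reflection in $H$, and we put $q_{s_H}:=q_H$.
We fix a connected component $D$ of the complement in $E$ of the relevant flats.
Let $\Omega$ be the stabilizer of $D$ in $W_\rho$, and $S$ the set of $s_H$ for the walls $H$ of $D$.

\begin{thm}[{\cite[Theorem 7.12]{Mo1}; in this form, \cite[Sections 3 and 5]{AFMO}}]\label{thm:Morris}
\mbox{}
\begin{enumerate}
\item
The elements $s_H$ generate an affine Weyl group $R$, possibly trivial or reducible, with Coxeter generators $S$.
We have $W_\rho=R\rtimes\Omega$.
\item
Let $\mcH(R)$ be the Hecke algebra of $(R,S)$ with relations $(T_s-q_s)(T_s+1)=0$.
There is a unitary $2$-cocycle $\mu$ on $\Omega$ such that, for each chamber $x\subset D$, we have an isomorphism of algebras with involution
\[
\mcH:=\mcH(R)\rtimes\C[\Omega,\mu]\cong\End_G(\mcI_x),
\]
under which the basis element $T_w$ $(w\in W_\rho)$ is supported on $G_xwG_x$.
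\item
For chambers $x,y\subset D$, averaging over $G_y^+$ gives an isomorphism $\mcI_x\to\mcI_y$.
The isomorphisms in $(2)$ can be chosen compatibly with these maps.
\end{enumerate}
\end{thm}

Part (3) comes from the construction of the basis in \cite{AFMO}.
There $T_w$ is the composite of a normalized averaging operator and a transport of structure by $w$, and the averaging operators are transitive as long as no relevant flat is crossed twice.

Let $\tau$ be the trace on $\mcH$ given by $\tau(T_w)=\delta_{w,1}$.
A simple $\mcH$-module is \textit{discrete} if it occurs in the Hilbert completion $L^2(\mcH,\tau)$.
For a finite direct sum $M$ of such modules, let $m_{\mcH}(M)$ be its von Neumann dimension with respect to $\tau$.
For a simple module, this is its Plancherel mass.
We use the same notation for subalgebras of $\mcH$.
Restriction from a crossed product $\mcH'\rtimes\C[\Omega',\mu]$ with $\Omega'$ finite to $\mcH'$ multiplies this dimension by $|\Omega'|$.
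By \cite[Theorems A and B]{BHK}, the map $\pi\mapsto M_\pi:=\Hom_G(\mcI_x,\pi)$ is a bijection from the discrete series containing $(E,\rho)$ to the discrete $\mcH$-modules, and
\begin{equation}\label{eq:BHK}
\deg(\pi)=\kappa\, m_{\mcH}(M_\pi).
\end{equation}

\subsection{Characters of the stabilizers of cells}
Let $c\subset\ol D$ be a cell.
Its stabilizer in $W_\rho$ is $R_c\rtimes\Omega_c$, where $R_c$ is generated by the set $S_c$ of elements of $S$ fixing $c$.
We put $\mcH_c:=\mcH(R_c)\rtimes\C[\Omega_c,\mu]$.
Take a chamber $x\subset D$ with $c\subset\ol x$.
By Theorem \ref{thm:Morris} (2), $\mcH_c$ is the endomorphism algebra of $\Ind_{G_x}^{K_c}\rho$.
We write $\chi_Z$ for the constituent of this representation attached to a simple $\mcH_c$-module $Z$.
If $y$ is another such chamber, then $G_y^+\subset K_c$, so Theorem \ref{thm:Morris} (3) shows that $\chi_Z$ does not depend on $x$.

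The trace of $\mcH_c$ on $\Ind_{G_x}^{K_c}\rho$ is $[K_c:G_x]\rho(1)\tau$, while $\tau=\sum_Zm_{\mcH_c}(Z)\tr_Z$ on $\mcH_c$.
Hence
\begin{equation}\label{eq:degZ}
\deg(\chi_Z)=\kappa\,m_{\mcH_c}(Z).
\end{equation}
This number lies in $\Z_{(p)}$ by Lemma \ref{lem:Sylow}.

We say that $Z$ is \textit{of index type} if $T_s$ acts on it by $q_s$ for every $s\in S_c$.
Such modules are the same as simple $\C[\Omega_c,\mu]$-modules.
Let $q_w$ be the product of the $q_s$ along a reduced expression of $w$.
For $Z$ of index type, we have
\begin{equation}\label{eq:indextype}
\deg(\chi_Z)=\frac{\kappa\dim Z}{|\Omega_c|\,n_c},\qquad n_c:=\sum_{w\in R_c}q_w\equiv1.
\end{equation}

\begin{lem}\label{lem:indextype}
If $\deg(\chi_Z)\in\Z_{(p)}^{\times}$, then $p\nmid\rho(1)$ and $Z$ is of index type.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Sylow}, $\chi_Z(1)$ is prime to $p$.
The same is then true of the constituents of $\chi_Z$ on the normal subgroup $G_c$.
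Since $\rho$ occurs in a Harish-Chandra restriction of one of them, Proposition \ref{prop:HC} (1) gives $p\nmid\rho(1)$.

Let $s=s_H\in S_c$.
We choose a chamber $\sigma$ of $H$ such that $c\subset\ol\sigma\subset\ol D$, and take $x$ to be the chamber in $D$ adjacent to $\sigma$.
Then $G_x\subset G_\sigma\subset G_c$, and the endomorphism algebra of $\Ind_{G_x}^{G_\sigma}\rho$ is spanned by $1$ and $T_s$.
The constituent $\rho^-$ on which $T_s=-1$ has $q_s$ times the dimension of the other one, so $p$ divides $\rho^-(1)$.
If $-1$ were an eigenvalue of $T_s$ on $Z$, then $\rho^-$ would occur in $\chi_Z|_{G_\sigma}$.
This contradicts Proposition \ref{prop:HC} (1).
\end{proof}

For a finite subgroup $\Omega'$ of $\Omega$, we put
\[
f(\Omega'):=\bigl|\{Z\text{: simple $\C[\Omega',\mu]$-module}\mid \kappa\dim Z/|\Omega'|\equiv\pm r\}/\cong\bigr|.
\]
This function is invariant under conjugation.
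By Lemma \ref{lem:indextype} and \eqref{eq:indextype},
\begin{equation}\label{eq:cellcount}
\nu_r\bigl(\{\chi_Z\mid Z\text{: simple $\mcH_c$-module}\}\bigr)=f(\Omega_c).
\end{equation}

\subsection{Formal degrees modulo $p$}
Let $\St$ be the character $T_s\mapsto-1$ of $\mcH(R)$.
It is discrete, since all $q_s$ are greater than one.
We say that a representation $\pi$ containing $(E,\rho)$ is \textit{of Steinberg type} if $\mcH(R)$ acts on $M_\pi$ through $\St$.

Suppose for the moment that $\Omega$ is finite.
Then $\ol D$ is compact, and it is a product of simplices.
For an open face $\phi$ of $\ol D$, we write $S_\phi$ for the set of elements of $S$ fixing $\phi$, and $R_\phi$ for the group which they generate.
We need two results of Opdam and Solleveld.

\begin{thm}[{\cite[Section 3]{OS1}, \cite[Section 4]{OS2}}]\label{thm:OS}
Let $M$ and $M'$ be finite direct sums of discrete $\mcH(R)$-modules.
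Then
\begin{align}
m_{\mcH(R)}(M)&=\sum_{\phi}(-1)^{\dim\phi}\,m_{\mcH(R_\phi)}(M),\label{eq:OS1}\\
\dim\Hom_{\mcH(R)}(M',M)&=\sum_{\phi}(-1)^{\dim\phi}\dim\Hom_{\mcH(R_\phi)}(M',M).\label{eq:OS2}
\end{align}
\end{thm}

In such sums, we may replace the faces by the cells in $\ol D$.
Indeed, $R_c=R_\phi$ for $c\subset\phi$, and $\sum_{c\subset\phi}(-1)^{\dim c}=(-1)^{\dim\phi}$.

\begin{prop}\label{prop:Steinberg}
If $\Omega$ is infinite, then no discrete series contains $(E,\rho)$.
If $\Omega$ is finite, then every member of $\Irr_{p'}(G)$ containing $(E,\rho)$ is of Steinberg type, and exactly $f(\Omega)$ of them satisfy $\deg(\pi)\equiv\pm r$.
\end{prop}

\begin{proof}
A discrete module is finite-dimensional and unitary, and its matrix coefficients are square-summable on an orthonormal basis of $\mcH$.
The elements $T_\omega$ $(\omega\in\Omega)$ are orthonormal and act by unitary operators.
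Hence a discrete module exists only if $\Omega$ is finite.

Assume that $\Omega$ is finite.
Let $\pi$ be a discrete series containing $(E,\rho)$, and put $M:=M_\pi$.
By \eqref{eq:BHK} and \eqref{eq:OS1},
\[
\deg(\pi)=\frac{\kappa}{|\Omega|}\sum_{c\subset\ol D}(-1)^{\dim c}\,m_{\mcH(R_c)}(M)
=\sum_{c\in\ol D/\Omega}(-1)^{\dim c}\,\kappa\,m_{\mcH_c}(M).
\]
Let $M^c$ be the subspace of $M$ on which $T_s=q_s$ for all $s\in S_c$, and define $M^\phi$ likewise.
Then $M^c$ is the sum of the simple $\mcH_c$-submodules of index type.
By \eqref{eq:degZ}, Lemma \ref{lem:indextype}, and \eqref{eq:indextype}, we have
\[
\kappa\,m_{\mcH_c}(M)=\sum_Z[M:Z]\deg(\chi_Z)\equiv\frac{\kappa\dim M^c}{|\Omega_c|}.
\]
Therefore
\begin{equation}\label{eq:cong}
\deg(\pi)\equiv\frac{\kappa}{|\Omega|}\sum_{\phi}(-1)^{\dim\phi}\dim M^\phi.
\end{equation}

We evaluate this sum.
The trivial character of a finite Coxeter group is the alternating sum of the characters induced from the sign characters of its standard parabolic subgroups (Solomon's formula).
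By Tits' deformation theorem, the same identity holds for $\mcH(R_\phi)$.
The subsets of $S_\phi$ are the sets $S_{\phi'}$ with $\phi\subset\ol{\phi'}$, and $|S_{\phi'}|=\dim D-\dim\phi'$.
Thus
\[
\dim M^\phi=\sum_{\phi'\colon\phi\subset\ol{\phi'}}(-1)^{\dim D-\dim\phi'}\dim\Hom_{\mcH(R_{\phi'})}(\St,M).
\]
We substitute this into \eqref{eq:cong}.
Since $\sum_{\phi\subset\ol{\phi'}}(-1)^{\dim\phi}=1$, the equality \eqref{eq:OS2} gives
\[
\deg(\pi)\equiv(-1)^{\dim D}\frac{\kappa}{|\Omega|}\dim\Hom_{\mcH(R)}(\St,M).
\]
If $\pi\in\Irr_{p'}(G)$, it follows that the $\St$-isotypic part of $M$ is nonzero.
This part is an $\mcH$-submodule, so it is all of $M$.

Conversely, the simple $\mcH$-modules on which $\mcH(R)$ acts through $\St$ are the simple $\C[\Omega,\mu]$-modules $Z$.
They are discrete, as summands of the module induced from $\St$.
The formal degree attached to $Z$ is $m_{\mcH(R)}(\St)\,\kappa\dim Z/|\Omega|$.
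The number $m_{\mcH(R_\phi)}(\St)=(\sum_{w\in R_\phi}q_w^{-1})^{-1}$ lies in $p\Z_{(p)}$ unless $R_\phi=1$.
Hence \eqref{eq:OS1} gives $m_{\mcH(R)}(\St)\equiv(-1)^{\dim D}$, and the count follows.
\end{proof}

\subsection{The alternating sum}
Let $\mfz$ be the space of vectors which are parallel to $E$ and to all relevant flats in $E$.

\begin{lem}\label{lem:translation}
If $p\nmid\rho(1)$, then the linear part of every element of $W_\rho$ acts trivially on $\mfz$.
\end{lem}

\begin{proof}
Let $t\in X^*(\T)\otimes\ol k^{\times}$ represent the semisimple class of $\rho$ (see Appendix \ref{sec:finite}).
We first show that every root $a$ of $\G$ with $a^{\vee}(t)=1$ vanishes on $\mfz$.
This is clear if $a$ is constant on $E$.
Otherwise, $H:=E\cap\{a=0\}$ is a flat of codimension one in $E$, and $a$ is a root of $\bfL_H$.
The Harish-Chandra induction of $\rho$ to $L_H$ has dimension prime to $p$, so one of its constituents has dimension prime to $p$.
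By Proposition \ref{prop:HC} (2), another one has dimension divisible by $p$.
Thus $H$ is relevant, and $a$ vanishes on $\mfz$.

Now let $w\in\w W$ stabilize $(E,\rho)$.
Its linear part preserves the orbit of $t$ under the Weyl group of $\bfL_E$.
That Weyl group acts trivially on $E$, so we may assume that the linear part of $w$ fixes $t$.
The dual group of $\G$ is simply connected.
By Steinberg's connectedness theorem (\cite[Section 3.5]{Ca}), the stabilizer of $t$ in the Weyl group of $\G$ is generated by the reflections in the roots $a$ with $a^{\vee}(t)=1$.
We have just seen that these act trivially on $\mfz$.
\end{proof}

\begin{prop}\label{prop:sum}
We have
\[
\sum_{c\in\ol D/\Omega}(-1)^{\dim c}f(\Omega_c)=
\begin{cases}
f(\Omega)&\text{if $\Omega$ is finite},\\
0&\text{if $\Omega$ is infinite}.
\end{cases}
\]
\end{prop}

\begin{proof}
If $\Omega$ is finite, then the fixed point set in $\ol D$ of each subgroup is nonempty, compact, and convex.
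Thus Lemma \ref{lem:Burnside} applies with $\varepsilon=1$.

Assume that $\Omega$ is infinite.
If $p$ divides $\rho(1)$, then every term is zero by \eqref{eq:cellcount} and Lemma \ref{lem:indextype}.
So let $p\nmid\rho(1)$.
By Lemma \ref{lem:translation}, the action of $\Omega$ on $\ol D$ commutes with the translations by $\mfz$.
The group $\Lambda:=\Omega\cap\Lambda_E$ is normal and of finite index in $\Omega$.
For each relevant $H$, the set $D$ lies between two $\Lambda_E$-translates of $H$.
Hence $\Lambda\subset\mfz$, and in particular $\mfz\neq0$.

For $\omega\in\Omega$, the orthogonal projection of $\omega(y)-y$ to $\mfz$ is independent of $y\in E$.
This defines a homomorphism $\Omega\to\mfz$ which is injective on $\Lambda$.
Its kernel $\Omega_0$ contains every $\Omega_c$ and embeds in $\Gamma:=\Omega/\Lambda$ as a normal subgroup.
We may therefore regard $f$ as a function on the subgroups of $\Gamma$, by setting it equal to zero on those which are not contained in $\Omega_0$.
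Our sum is then the one in Lemma \ref{lem:Burnside} for the finite complex $X:=\ol D/\Lambda$.

For any subgroup $\Gamma'$ of $\Gamma$, the group $\mfz$ acts on $X^{\Gamma'}$.
A small nonzero vector acts without fixed points and is homotopic to the identity.
By the Lefschetz fixed point theorem, $X^{\Gamma'}$ has Euler characteristic zero.
Thus Lemma \ref{lem:Burnside} applies with $\varepsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
The $G$-orbits of cells in $\mcB$ correspond to the $\w W$-orbits of cells in $\mcA$.
Let $c\subset\mcA$.
Then $K_c=G_c(K_c\cap N_G(T))$, and the Levi subgroups of the reductive quotient of $G_c$ which contain $\T_k$ are the groups $\bfL_E$ with $c\subset E$.
By Harish-Chandra theory and Clifford theory, $\Irr(K_c/G_c^+)$ is partitioned by the cuspidal pairs $(E,\rho)$ with $c\subset E$, taken up to the stabilizer of $c$ in $\w W$.
The part attached to $(E,\rho)$ consists of the constituents of $\Ind_{G_x}^{K_c}\rho$, for any chamber $x$ of $E$ with $c\subset\ol x$.

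Thus the right-hand side of Theorem \ref{thm:zero} is a sum over the $\w W$-orbits of triples $(E,\rho,c)$ with $c\subset E$.
Fix $(E,\rho)$.
The $W_\rho$-orbits of cells in $E$ correspond to the $\Omega$-orbits of cells in $\ol D$.
By \eqref{eq:cellcount}, the contribution of $(E,\rho)$ is the sum in Proposition \ref{prop:sum}.
By Proposition \ref{prop:Steinberg}, this is the number of discrete series $\pi$ containing $(E,\rho)$ with $\deg(\pi)\equiv\pm r$.
It remains to sum over the orbits of cuspidal pairs.
\end{proof}

\section{Characters of the normalizer of a maximal pro-$p$ subgroup}\label{sec:local}

In this section, we compute the alternating sum of Theorem \ref{thm:zero} in a second way.
Let $\Irr^0(N)$ be the set of $\chi\in\Irr(N/I^{++})$ which contain no affine generic character.

\begin{prop}\label{prop:local}
We have
\[
\sum_{c\in\mcB/G}(-1)^{\dim c}\,\nu_r\bigl(\Irr(K_c/G_c^+)\bigr)=\nu_r\bigl(\Irr^0(N)\bigr).
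\]
\end{prop}

\begin{proof}
We let $c$ run over the $N$-orbits of cells in $\ol C$.
We first claim that
\begin{equation}\label{eq:cellMcKay}
\nu_r\bigl(\Irr(K_c/G_c^+)\bigr)=\nu_r\bigl(\Irr(N_c/G_c^+)\bigr).
\end{equation}
By \eqref{eq:index}, $\vol(K_c)^{-1}\equiv\vol(N_c)^{-1}$.
If these numbers lie in $p\Z_{(p)}$, then both sides vanish.
Otherwise, we apply Proposition \ref{prop:McKay} to $A=K_c/G_c^+$, $L=G_c/G_c^+$, and $U=I^+/G_c^+$.
Here $N_A(U)=N_c/G_c^+$, so the claim follows.

A representation counted on the right-hand side of \eqref{eq:cellMcKay} has dimension prime to $p$.
Hence it contains a one-dimensional character $\psi$ of $I^+/G_c^+$.
Since $T^1\subset G_c^+$, Lemma \ref{lem:char} gives $\psi\in V^{\vee}$.
On the other hand, a character $\psi\in V^{\vee}$ is trivial on $G_c^+$ if and only if $c$ is contained in
\[
C_\psi:=\{y\in\ol C\mid\alpha(y)=0\text{ for all }\alpha\in\supp(\psi)\}.
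\]
This set is empty if $\psi$ is affine generic, and it is a closed face of $\ol C$ otherwise.

Let $N_\psi$ be the stabilizer of $\psi$ in $N$.
For $I^+\subset K\subset N_\psi$, we put $f_\psi(K):=\nu_r(\Irr(K\mid\psi))$, where $\Irr(K\mid\psi)$ is the set of irreducible representations containing $\psi$.
By Clifford's theorem, the alternating sum is a sum over the $N$-orbits of pairs $(\psi,c)$ with $c\subset C_\psi$, namely
\[
\sum_{\psi\in V^{\vee}/N}\ \sum_{c\in C_\psi/N_\psi}(-1)^{\dim c}f_\psi(N_\psi\cap N_c).
\]
If $\psi$ is not affine generic, then the finite group $N_\psi/I^+$ acts affinely on the simplex $C_\psi$.
By Lemma \ref{lem:Burnside}, the inner sum equals $f_\psi(N_\psi)$.
By Clifford's theorem again, this is $\nu_r(\Irr(N\mid\psi))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:zero} and Proposition \ref{prop:local} give $\nu_r(\Irr^0(G))=\nu_r(\Irr^0(N))$.
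Compact induction matches the other members of $\Irr(N/I^{++})$ with $\Irr^{\mathrm{ssc}}(G)$ and preserves $\deg$.
Hence
\[
\nu_r\bigl(\Irr^0(G)\sqcup\Irr^{\mathrm{ssc}}(G)\bigr)=\nu_r\bigl(\Irr(N/I^{++})\bigr).
\]
The finite group $N/I^{++}$ is solvable, with Sylow normalizer $N_G(P)/I^{++}$.
The Isaacs--Navarro refinement recalled in the introduction is known for $p$-solvable groups (\cite[Section 1]{IN}, \cite{Tu}).
Since $\vol(N)\equiv\vol(N_G(P))=1$, we obtain
\[
\nu_r\bigl(\Irr^0(G)\sqcup\Irr^{\mathrm{ssc}}(G)\bigr)=\nu_r\bigl(\Irr(N_G(P)/I^{++})\bigr)
\]
for every $r$ prime to $p$.
We can therefore choose a bijection, satisfying the required congruence, from $\Irr_{p'}(G)\cap(\Irr^0(G)\sqcup\Irr^{\mathrm{ssc}}(G))$ to $\Irr_{p'}(N_G(P)/I^{++})$.

Every $\chi\in\Irr_{p'}(N_G(P))$ contains a one-dimensional character of $I^+$.
As $I^{++}$ is normal in $N_G(P)$, Lemma \ref{lem:char} shows that $\eta^{-1}\otimes\chi$ is trivial on $I^{++}$ for a unique $\eta\in\Xi$.
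Proposition \ref{prop:reduction} is the parallel statement for $G$.
Twisting by $\Xi$ does not change $\deg$, so our bijection extends $\Xi$-equivariantly to the desired one.
\end{proof}

\begin{rem}\label{rem:SL2}
Consider $\SL_2(F)$ with $p$ odd.
Then $P=I^+$ and $N_G(P)=I$.
Since $a(T^1)=1+\mfp$ still holds, Lemma \ref{lem:char} and Section \ref{sec:reduction} remain valid, with $\Xi=1$.
The discrete series of degree prime to $p$ are the $4(q-1)$ simple supercuspidal representations, the $q+3$ supercuspidal representations of depth zero, and the Steinberg representation.
There are $5q$ of them, whereas $I/I^{++}$ has $(q-1)+8+4(q-1)=5q+3$ irreducible characters.
What fails is Lemma \ref{lem:translation}.
For the quadratic character of $\T(k)$, there is no relevant flat, but $W_\rho$ contains reflections, and the sum in Proposition \ref{prop:sum}, added over the classes $\pm r$, is $2+2-1=3$.
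\end{rem}

\section{Application: The number of discrete series of degree prime to $p$ for $G_2$, $F_4$, and $E_8$}\label{sec:count}

In this section, $\G$ is of type $G_2$, $F_4$, or $E_8$.
Then $\G$ is also simply connected, so $\Xi=1$, $P=I^+$, and $N_G(P)=I$.
Let $a_\alpha$ be the positive integers with $\sum_{\alpha\in\Delta}a_\alpha\alpha=1$, and let $d_m$ be the number of $\alpha\in\Delta$ such that $m$ divides $a_\alpha$.
Let $J_2(m)$ be the number of elements of order $m$ in $(\Z/m\Z)^2$.
We have $d_m=0$ for $m>6$, and the other values are as follows:
\[
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$m$&1&2&3&4&5&6\\ \hline
$J_2(m)$&1&3&8&12&24&24\\ \hline
$d_m$ for $G_2$&3&1&1&0&0&0\\
$d_m$ for $F_4$&5&3&1&1&0&0\\
$d_m$ for $E_8$&9&5&3&2&1&1\\ \hline
\end{tabular}
\]

\begin{thm}
Let $\G$ be of type $G_2$ with $q\geq4$, of type $F_4$ with $q\geq3$, or of type $E_8$.
Then
\[
|\Irr_{p'}(G)|=q-1+\sum_{m\mid q-1}J_2(m)\,\frac{q^{d_m}-1}{q-1}.
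\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:char}, we have to count the irreducible characters of $I/I^{++}=\T(k)\ltimes V$, all of which have dimension prime to $p$.
The torus $\T(k)$ is identified with $\{(t_\alpha)\in(k^{\times})^{\Delta}\mid\prod t_\alpha^{a_\alpha}=1\}$, acting coordinatewise on $V=k^{\Delta}$.
It acts freely on the affine generic characters, with $q-1$ orbits.

Let $J$ be a nonempty subset of $\Delta$, and let $e_J$ be the greatest common divisor of $q-1$ and the $a_\alpha$ with $\alpha\in J$.
A character with support $\Delta\smallsetminus J$ has a stabilizer of order $e_J(q-1)^{|J|-1}$.
Hence such characters form $e_J$ orbits, and they give $e_J^2(q-1)^{|J|-1}$ irreducible characters of $\T(k)\ltimes V$.
We write $e_J^2=\sum_{m\mid e_J}J_2(m)$ and sum over $J$ to obtain the formula.
\end{proof}

\appendix
\section{Characters of finite reductive groups}\label{sec:finite}

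Let $\bfL$ be a split connected reductive group over $k$ whose simple factors satisfy (H).
Every group $\bfL_E$ is of this kind.
Let $L:=\bfL(k)$, and let $B=T_LU$ be a Borel subgroup.
Under (H), we have (see \cite[Lemma 7]{Ho})
\begin{equation}\label{eq:Howlett}
\text{$[U,U]$ is the product of the non-simple positive root subgroups.}
\end{equation}

Let us choose an embedding of $\bfL$ into a split group $\w{\bfL}$ with connected center and the same derived group.
Then $\w L/L$ is abelian of order prime to $p$, and irreducible characters of $\w L$ restrict to $L$ without multiplicity (\cite{Lu}).
In particular, if $\w\chi\in\Irr(\w L)$ lies over $\chi\in\Irr(L)$, then $p$ divides $\w\chi(1)$ if and only if it divides $\chi(1)$.

We collect some standard facts from \cite[Sections 5, 6, and 10]{DL} and \cite[Chapter 8]{Ca}.
\begin{itemize}
\item
The Gelfand--Graev character $\Gamma_{\w L}$ is multiplicity-free.
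Its Harish-Chandra restriction to a Levi subgroup is the Gelfand--Graev character of that subgroup.
\item
The Alvis--Curtis duality $\mathbf{D}$ is an involution which permutes the irreducible characters up to sign.
It commutes with Harish-Chandra restriction and fixes the cuspidal characters up to sign.
\item
The average of $\w\chi\in\Irr(\w L)$ over the regular unipotent elements of $U$ is $\langle\mathbf{D}\w\chi,\Gamma_{\w L}\rangle\in\{0,\pm1\}$.
\item
Each irreducible character has a \textit{semisimple class}, which is a Weyl group orbit in the dual torus over $\ol k$.
This class is compatible with Harish-Chandra induction, with restriction from $\w L$ to $L$, and with automorphisms of $\bfL$.
For a constituent of $\Gamma_{\w L}$ with class $t$, the $p$-part of the dimension is $q^n$, where $n$ is the number of positive roots $a$ with $a^{\vee}(t)=1$.
\end{itemize}

The next lemma is the congruence of \cite{GLL}, in a form which does not require $p$ to be good.

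\begin{lem}\label{lem:GLL}
For $\w\chi\in\Irr(\w L)$, we have $\w\chi(1)\equiv\langle\mathbf{D}\w\chi,\Gamma_{\w L}\rangle$.
Thus $p\nmid\w\chi(1)$ if and only if $\pm\mathbf{D}\w\chi$ is a constituent of $\Gamma_{\w L}$, and then $\w\chi(1)\equiv\pm1$.
\end{lem}

\begin{proof}
By \eqref{eq:Howlett}, the regular unipotent elements of $U$ form a union of cosets of $[U,U]$.
Hence only the one-dimensional constituents of $\w\chi|_U$ contribute to the average.
One which is nontrivial on exactly $j$ simple root subgroups contributes $(1-q)^{-j}\equiv1$.
The other constituents have dimension divisible by $p$.
\end{proof}

\begin{prop}\label{prop:HC}
Let $L'$ be a Levi subgroup of a parabolic subgroup of $L$, containing the split maximal torus.
\begin{enumerate}
\item
If $\chi\in\Irr_{p'}(L)$, then every constituent of the Harish-Chandra restriction of $\chi$ to $L'$ lies in $\Irr_{p'}(L')$.
\item
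Let $\rho\in\Irr_{p'}(L')$ be cuspidal with semisimple class $t$.
If $a^{\vee}(t)=1$ for some root $a$ of $\bfL$, then the Harish-Chandra induction of $\rho$ to $L$ has a constituent of dimension divisible by $p$.
\end{enumerate}
\end{prop}

\begin{proof}
The Levi subgroup of $\w{\bfL}$ corresponding to $L'$ again has connected center; let $\w L'$ be its group of $k$-points.
Harish-Chandra induction and restriction commute with restriction from $\w L$ and $\w L'$ to $L$ and $L'$.

For (1), we may thus assume that $L=\w L$.
By Lemma \ref{lem:GLL}, the Harish-Chandra restriction of $\pm\mathbf{D}\chi$ is a sum of distinct constituents $\gamma_i$ of $\Gamma_{L'}$.
The constituents of the Harish-Chandra restriction of $\chi$ are therefore the $\pm\mathbf{D}\gamma_i$, and we apply Lemma \ref{lem:GLL} to $L'$.

For (2), take $\w\rho\in\Irr(\w L')$ over $\rho$.
It is cuspidal of dimension prime to $p$, so it occurs in $\Gamma_{\w L'}$ by Lemma \ref{lem:GLL}.
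By adjunction, its Harish-Chandra induction contains a constituent of $\Gamma_{\w L}$.
By the assumption on $t$, the dimension of this constituent is divisible by $p$, and so are the dimensions of its constituents on $L$.
Each of the latter occurs in the Harish-Chandra induction of an $\w L'$-conjugate of $\rho$.
Conjugating back, we get the assertion.
\end{proof}

\begin{prop}\label{prop:McKay}
Let $A$ be a finite group containing $L$ as a normal subgroup, and put $A':=N_A(U)$.
Then there is a bijection $\Irr_{p'}(A)\to\Irr_{p'}(A')$ which preserves dimensions modulo $p$ up to sign.
\end{prop}

\begin{proof}
Let $\Sigma$ be the stabilizer of $U$ in $\Aut(L)$.
By \cite[Theorem B]{CS}, there is a $\Sigma$-equivariant bijection $\chi\mapsto\chi'$ from $\Irr_{p'}(L)$ to $\Irr_{p'}(B)$ such that the character triples $(L\rtimes\Sigma_\chi,L,\chi)$ and $(B\rtimes\Sigma_\chi,B,\chi')$ are centrally isomorphic.
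By restriction to subgroups and the butterfly theorem (\cite[Theorem 10.18]{Na}), the same holds for $(A_\chi,L,\chi)$ and $(A'_\chi,B,\chi')$.
We have $A=LA'$, so $[A:A_\chi]=[A':A'_\chi]$.
Clifford's theorem now yields a bijection $\theta\mapsto\theta'$ from $\Irr(A\mid\chi)$ to $\Irr(A'\mid\chi')$ such that $\theta(1)/\chi(1)=\theta'(1)/\chi'(1)$.
Every member of $\Irr_{p'}(A)$ lies over $\Irr_{p'}(L)$, and every member of $\Irr_{p'}(A')$ lies over $\Irr_{p'}(B)$.
It thus suffices to prove $\chi(1)\equiv\pm\chi'(1)$.

The split maximal torus $\w T$ of $\w L$ acts on $L$ through $\Sigma$.
Hence the $\w T$-orbits of $\chi$ and $\chi'$ have the same size $e$.
Since $\w L=L\w T$, a character of $\w L$ over $\chi$ has dimension $e\chi(1)$.
Lemma \ref{lem:GLL} gives $e\chi(1)\equiv\pm1$.

On the other hand, $\chi'$ is induced from a character $\xi\psi$ of $T_\psi U$, where $\psi$ is a one-dimensional character of $U$ and $\xi$ is a character of its stabilizer $T_\psi\subset T_L$.
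Suppose that $\psi$ is nontrivial on exactly $j$ simple root subgroups.
As $\w{\bfL}$ has connected center, the $\w T$-orbit of the pair $(\psi,\xi)$ has $(q-1)^j$ elements.
It is a union of $e$ orbits of $T_L$, each of size $\chi'(1)$.
Therefore $e\chi'(1)=(q-1)^j\equiv\pm1$.
\end{proof}

\section{Alternating sums over orbits of cells}\label{sec:Euler}

The following standard consequence of Burnside's theorem on marks is used in Propositions \ref{prop:sum} and \ref{prop:local}.

\begin{lem}\label{lem:Burnside}
Let a finite group $\Gamma$ act on a finite CW complex $X$, permuting the cells, in such a way that the stabilizer $\Gamma_c$ of each cell $c$ fixes $c$ pointwise.
Assume that $X^{\Gamma'}$ has the same Euler characteristic $\varepsilon$ for all subgroups $\Gamma'$ of $\Gamma$.
Then, for every conjugation-invariant $\Z$-valued function $f$ on the subgroups of $\Gamma$, we have
\[
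\sum_{c\in X/\Gamma}(-1)^{\dim c}f(\Gamma_c)=\varepsilon f(\Gamma).
\]
\end{lem}

\begin{proof}
The virtual $\Gamma$-set $\sum_{c\in X/\Gamma}(-1)^{\dim c}[\Gamma/\Gamma_c]$ has $\varepsilon$ fixed points under every subgroup.
A virtual $\Gamma$-set is determined by these numbers, so it equals $\varepsilon[\Gamma/\Gamma]$.
We apply the additive map $[\Gamma/\Gamma']\mapsto f(\Gamma')$.
\end{proof}

\begin{thebibliography}{AFMO}

\bibitem[AFMO]{AFMO}
J.~D. Adler, J.~Fintzen, M.~Mishra, and K.~Ohara, \emph{Structure of Hecke algebras arising from types}, arXiv:2408.07801.

\bibitem[BHK]{BHK}
C.~J. Bushnell, G.~Henniart, and P.~C. Kutzko, \emph{Types and explicit Plancherel formul\ae\ for reductive $p$-adic groups}, On certain $L$-functions, Clay Math. Proc. \textbf{13} (2011), 55--80.

\bibitem[CS]{CS}
M.~Cabanes and B.~Sp\"ath, \emph{The McKay Conjecture on character degrees}, arXiv:2410.20392.

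\bibitem[Ca]{Ca}
R.~W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[DL]{DL}
P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem[GLL]{GLL}
J.~A. Green, G.~I. Lehrer, and G.~Lusztig, \emph{On the degrees of certain group characters}, Quart. J. Math. Oxford \textbf{27} (1976), 1--4.

\bibitem[GR]{GR}
B.~H. Gross and M.~Reeder, \emph{Arithmetic invariants of discrete Langlands parameters}, Duke Math. J. \textbf{154} (2010), 431--508.

\bibitem[Ho]{Ho}
R.~B. Howlett, \emph{On the degrees of Steinberg characters of Chevalley groups}, Math. Z. \textbf{135} (1974), 125--135.

\bibitem[HL]{HL}
R.~B. Howlett and G.~I. Lehrer, \emph{Induced cuspidal representations and generalised Hecke rings}, Invent. Math. \textbf{58} (1980), 37--64.

\bibitem[IN]{IN}
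I.~M. Isaacs and G.~Navarro, \emph{New refinements of the McKay conjecture for arbitrary finite groups}, Ann. of Math. \textbf{156} (2002), 333--344.

\bibitem[KMS]{KMS}
R.~Kessar, G.~Malle, and J.~Semeraro, \emph{Weight conjectures for $\ell$-compact groups and spetses}, arXiv:2008.07213.

\bibitem[KR]{KR}
R.~Kn\"orr and G.~R. Robinson, \emph{Some remarks on a conjecture of Alperin}, J. London Math. Soc. \textbf{39} (1989), 48--60.

\bibitem[Lu]{Lu}
G.~Lusztig, \emph{On the representations of reductive groups with disconnected centre}, Ast\'erisque \textbf{168} (1988), 157--166.

\bibitem[Me]{Me}
R.~Meyer, \emph{Homological algebra for Schwartz algebras of reductive $p$-adic groups}, Noncommutative geometry and number theory, Vieweg, 2006, 263--300.

\bibitem[Mo1]{Mo1}
L.~Morris, \emph{Tamely ramified intertwining algebras}, Invent. Math. \textbf{114} (1993), 1--54.

\bibitem[Mo2]{Mo2}
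L.~Morris, \emph{Level zero $G$-types}, Compositio Math. \textbf{118} (1999), 135--157.

\bibitem[MP]{MP}
A.~Moy and G.~Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. \textbf{71} (1996), 98--121.

\bibitem[Na]{Na}
G.~Navarro, \emph{Character theory and the McKay conjecture}, Cambridge University Press, 2018.

\bibitem[Oi]{Oi}
M.~Oi, \emph{Simple supercuspidal $L$-packets of quasi-split classical groups}, arXiv:1805.01400.

\bibitem[OS1]{OS1}
E.~Opdam and M.~Solleveld, \emph{Homological algebra for affine Hecke algebras}, Adv. Math. \textbf{220} (2009), 1549--1601.

\bibitem[OS2]{OS2}
E.~Opdam and M.~Solleveld, \emph{Discrete series characters for affine Hecke algebras and their formal degrees}, Acta Math. \textbf{205} (2010), 105--187.

\bibitem[RY]{RY}
M.~Reeder and J.-K. Yu, \emph{Epipelagic representations and invariant theory}, J. Amer. Math. Soc. \textbf{27} (2014), 437--477.

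\bibitem[SS]{SS}
P.~Schneider and U.~Stuhler, \emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{85} (1997), 97--191.

\bibitem[Se]{Se}
J.~Semeraro, \emph{Weights for $\ell$-local compact groups}, arXiv:2208.12762.

\bibitem[Sp]{Sp}
B.~Sp\"ath, \emph{Inductive McKay condition in defining characteristic}, Bull. Lond. Math. Soc. \textbf{44} (2012), 426--438.

\bibitem[Tu]{Tu}
A.~Turull, \emph{The strengthened Alperin--McKay conjecture for $p$-solvable groups}, J. Algebra \textbf{394} (2013), 79--91.

\end{thebibliography}

\end{document}
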